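\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\End{\operatorname{End}}
\def\GL{\operatorname{GL}}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\ep{\epsilon}
\def\sA{{\mathsf A}}
\def\sB{{\mathsf B}}
\def\sM{{\mathsf M}}
\def\fg{{\mathfrak g}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cRh{\widehat{\cal R}}
\def\Nexp{N_{\text{exp}}}

\title{(0,2) Deformations and Realization Spaces\\ of Reflexive Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the local (0,2) moduli space of the linear sigma model for a Calabi-Yau hypersurface in a toric variety. For every reflexive polytope it contains a mirror symmetric subspace without redundant parameters, equal to the realization space of the polytope times a smooth factor. For three-folds the bundle directions of this subspace embed in $H^1(\End T)$ on both sides of the mirror. We count the remaining first order deformations exactly. Under a condition on the faces the count has a closed form, which gives a necessary and sufficient condition for the total to be mirror symmetric. The previously known formula is only a lower bound, and the deformations can be obstructed.
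\end{abstract}

\section{Introduction}

An isomorphism of (2,2) superconformal theories carries with it an isomorphism of their (0,2) deformations. For the mirror pairs $M,M^\circ$ built from reflexive polytopes $\Delta,\Delta^\circ$~\cite{Bat}, one would like to see this isomorphism in the couplings of a gauged linear sigma model (GLSM)~\cite{Wit}. The pattern to follow is the monomial-divisor mirror map~\cite{AGM}, which works for every reflexive pair and exchanges polynomial complex structure parameters with toric K\"ahler parameters.

Kreuzer, McOrist, Melnikov and Plesser~\cite{KMMP} took the first step by counting the (0,2) couplings modulo field redefinitions. Their count is mirror symmetric when neither polytope has a lattice point in the interior of a facet. These ``reflexively plain'' pairs make up about $3\%$ of the four-dimensional reflexive polytopes. For the others the count is usually not symmetric. Melnikov and Plesser~\cite{MP} then introduced invariant coordinates and proposed a mirror map, the transposition of a matrix of rank $d=\dim\Delta$. They also extended it to ``diagonal'' subfamilies for general pairs, at the cost of including redundant parameters. The map was tested on correlators in~\cite{Ber}. Related constructions and singlet counts can be found in~\cite{BK,AMP,AP}.

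The dimension formulas of~\cite{KMMP,MP} assume that the equations imposed by (0,2) supersymmetry are independent. This was checked for one mirror pair in~\cite{KMMP}, but it is often false. We will solve the equations by relating them to a classical problem: moving the vertices and facets of a polytope while keeping every vertex on its facets. The space $\cR$ of such motions is called the realization space. Its dimension need not be the number of unknowns minus the number of equations~\cite{RSZ}.

Let $\cM(M)$ be the germ of the (0,2) moduli space of the minimal GLSM at a generic (2,2) point, and let $N(M)$ be the dimension of its tangent space. Our results are the following.
\begin{enumerate}
\item For \emph{every} reflexive pair, $\cM(M)$ and $\cM(M^\circ)$ contain isomorphic closed subspaces $\cC\simeq\cR\times\C^h$, with $h$ given in~(\ref{eq:kh}). We call $\cC$ the core. It is all of $\cM(M)$ when $\Delta$ has no interior facet points. For $d=4$ its bundle directions inject into both $H^1(\End T_M)$ and $H^1(\End T_{M^\circ})$.
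\item For every reflexive polytope,
\begin{equation}\label{eq:main}
N(M)=h+\tau+\sum_\mu c_\mu+\eta .
\end{equation}
Here $\tau=\dim T\cR$, the sum runs over the interior facet points of $\Delta$, and $c_\mu$ is the combinatorial number in~(\ref{eq:c}). The term $\eta\ge0$ is determined by an explicit linear system. It vanishes for the polytopes we call tame. When both polytopes are tame, $N(M)=N(M^\circ)$ if and only if $\sum c_\mu$ is the same for the two. This happens beyond the plain pairs, including in a case where the formula of~\cite{KMMP} predicts a mismatch.
\item The formula of~\cite{KMMP} is a lower bound for $N(M)$, and we compute the difference. The formula is too small for every reflexively plain three-fold with a non-toric or non-polynomial modulus. For the octic in $\P^4_{1,1,2,2,2}$ the moduli space has dimension $270$ rather than $264$. For the 24-cell it is singular along the (2,2) locus.
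\end{enumerate}
These are statements about holomorphic couplings and vector bundles. We do not address the infrared fixed points.

Section~\ref{s:poly} collects what we need about polytopes, and section~\ref{s:coup} sets up the couplings and redefinitions. In section~\ref{s:comb} we solve the supersymmetry constraint and work out examples. Section~\ref{s:bundle} shows that the core deforms the tangent bundle effectively, and section~\ref{s:disc} lists what remains open. The appendix gives a test for tameness.

\section{Some Polytope Notions}\label{s:poly}

\subsection{Faces, Roots and Relations}\label{ss:faces}

Take $d\ge3$, and let $m\in\Delta$ and $\rho\in\Delta^\circ$ always denote lattice points. They are \emph{incident} when $\la m,\rho\ra=-1$. Dual faces are written $\theta\subset\Delta$ and $\theta^\circ\subset\Delta^\circ$, so that $\dim\theta+\dim\theta^\circ=d-1$. As usual, $\ell$ counts lattice points and $\ell^\ast$ counts those in the relative interior, with $\ell^\ast=1$ for a vertex.

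The interior facet points of $\Delta$ are its \emph{roots}, and we denote their set by $R$. A root $\mu$ is incident to a single point, a vertex $\rho_\mu$. Let $\sA$ be the set of non-zero points of $\Delta$ that are not roots, and let $\sB$ be the corresponding set for $\Delta^\circ$. Put $n=|\sB|$ and $r=n-d$. The index $I$ runs over $\sB\cup\{0\}$, and $\pi_{mI}=\la m,I\ra+1\ge0$.

The affine relations among these points form an $r$-dimensional space,
\begin{equation}
\fg=\Big\{\sigma\in\C^{n+1}~\Big|~\sum_I\sigma_I=0,\quad\sum_I\sigma_I\,I=0\Big\}.
\end{equation}
Let $\fg(\theta^\circ)$ be the subspace of relations supported on $\theta^\circ$. We call a face \emph{cyclic} if each of its points in $\sB$ occurs in some such relation. Two facts about cyclic faces will be used repeatedly.
\begin{enumerate}
\item[(a)] \emph{Every non-zero $\fg(\theta^\circ)$ is the relation space of a cyclic subface.} Indeed, a point that occurs in no relation lies off the affine span of the others. The others therefore form a facet of $\theta^\circ$ with the same relations, and we may iterate.
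\item[(b)] \emph{If $\theta^\circ$ is cyclic, $m\in\theta$, $\mu\in R$ and $m-\mu\in\Delta$, then $\theta^\circ\subset\mu^\perp$.} For $\rho\in\theta^\circ$ we have $0\le\pi_{m-\mu,\rho}=-\la\mu,\rho\ra$, so $\la\mu,\rho\ra=0$ unless $\rho=\rho_\mu$. If $\rho_\mu$ were in $\theta^\circ$, pairing $\mu$ with any $\sigma\in\fg(\theta^\circ)$ would give $\sigma_{\rho_\mu}=0$, contradicting cyclicity.
\end{enumerate}
We write $R_\theta$ for the set of roots orthogonal to $\theta^\circ$. To each root we attach
\begin{equation}\label{eq:c}
z_\mu=|\sB\cap\mu^\perp|,\qquad s_\mu=\dim\sum_{\theta^\circ\subset\mu^\perp}\fg(\theta^\circ),\qquad c_\mu=z_\mu-s_\mu .
\end{equation}
Thus $c_\mu$ counts the functions on $\sB\cap\mu^\perp$ that are affine on each face contained in $\mu^\perp$.

\subsection{The Realization Space}\label{ss:real}

Consider vectors $u_m\in(\C^d)^\vee$ and $v_\rho\in\C^d$, close to $m$ and $\rho$, that satisfy
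\begin{equation}\label{eq:inc}
\la u_m,v_\rho\ra=-1\qquad\text{whenever $m$ and $\rho$ are incident.}
\end{equation}
We divide by $\GL(d,\C)$, for instance by setting $v_{\rho_i}=\rho_i$ for $d$ linearly independent vertices $\rho_i$. When $m,\rho$ run over the vertices, the resulting germ is $\cR$. Apart from the quotient, this is the complexified centered realization space studied in~\cite{RSZ}. When they run over $\sA$ and $\sB$, we call the germ $\cRh$. Both are unchanged by exchanging $\Delta$ and $\Delta^\circ$. We keep nilpotents in all germs, and so let the unknowns take values in an arbitrary local analytic algebra $\Lambda$.

The extra points contribute only a smooth factor. To see this, rewrite~(\ref{eq:inc}) as orthogonality of $(1,u_m)$ and $(1,v_\rho)$, and start from a point of $\cR$. For dual faces choose $\dim\theta+1$ affinely independent vertices of $\theta$, and likewise for $\theta^\circ$. Their vectors span free summands $U_\theta$ and $U_{\theta^\circ}$ of $\Lambda^{d+1}$. These are orthogonal and have complementary ranks, so each is the annihilator of the other. In particular, each contains the vectors of all vertices of its face.

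For $m$ interior to $\theta$, incidence with the vertices of $\theta^\circ$ now says that $(1,u_m)\in U_\theta$. This leaves $\dim\theta$ free parameters, and the same holds for each $\rho$. If two non-vertices $m$ and $\rho$ are incident, then $\rho$ lies in $\theta^\circ$, so $(1,v_\rho)\in U_{\theta^\circ}$ and their equation holds automatically. We conclude that
\begin{equation}\label{eq:Rhat}
\cRh\simeq\cR\times\C^k ,
\end{equation}
where $k$, and a related number $h$, are given by
\begin{equation}\label{eq:kh}
\begin{aligned}
k&=\sum_{\dim\theta\le d-2}\ell^\ast(\theta)\dim\theta+\sum_{\dim\theta^\circ\le d-2}\ell^\ast(\theta^\circ)\dim\theta^\circ,\\
h&=(|\sA|-d)+(|\sB|-d)+k .
\end{aligned}
\end{equation}

If $\Delta^\circ$ is simplicial with $f$ vertices, the $v_\rho$ are free and determine the $u_m$. Then $\cR$ is smooth and $\tau=d(f-d)$. In general, let $\varsigma$ be the number of linear dependencies among the linearized vertex equations. These dependencies are the \emph{stresses}: numbers $\omega_{m\rho}$ on incident vertex pairs with $\sum_\rho\omega_{m\rho}\,\rho=0$ for each $m$ and $\sum_m\omega_{m\rho}\,m=0$ for each $\rho$.

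\section{The Couplings and Their Redefinitions}\label{s:coup}

\subsection{(0,2) Parameters}

We recall the minimal model of~\cite{KMMP}. It has chiral fields $Z_I$, Fermi fields $\Gamma^I$, neutral fields $\Sigma\in\fg$, and $r$ K\"ahler parameters $q_a$. Define
\begin{equation}
\sM_m=\prod_IZ_I^{\pi_{mI}},\qquad Z^\mu=\prod_\rho Z_\rho^{\la\mu,\rho\ra},\qquad X_\mu=Z^\mu Z_{\rho_\mu}\p_{\rho_\mu}.
\end{equation}
The superpotential is $\sum_I\Gamma^IW_I$, and the chirality conditions are $\overline{\cal D}_+\Gamma^I=E^I$. The symmetries allow
\begin{equation}
Z_IW_I=\sum_{m\in\Delta}j_{mI}\sM_m,\qquad
E^I=e_I(\Sigma)Z_I+\sum_{\mu:\,\rho_\mu=I}\ep_\mu(\Sigma)Z^\mu Z_I ,
\end{equation}
with $e_I,\ep_\mu\in\fg^\vee$. Here $j_{mI}=0$ unless $m\in\Delta$ and $\pi_{mI}>0$. In the usual notation $W_0=P$ defines the hypersurface, $W_\rho=Z_0J_\rho$, and $j_{m0}=\alpha_m$. Supersymmetry requires $\sum_IE^IW_I=0$, that is,
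\begin{equation}\label{eq:susy}
C_m\equiv\sum_Ij_{mI}\,e_I+\sum_{\mu\in R}j_{m-\mu,\rho_\mu}\,\ep_\mu=0\qquad\text{for all }m\in\Delta .
\end{equation}
The (2,2) point with superpotential $W=Z_0P=\sum_m\alpha_m\sM_m$ is
\begin{equation}
j_{mI}=\pi_{mI}\alpha_m,\qquad e_I(\sigma)=\sigma_I,\qquad\ep_\mu=0 .
\end{equation}
We take $W$ generic and let $\cX$ be the germ of solutions of~(\ref{eq:susy}) at this point.

\subsection{Field Redefinitions}\label{ss:redef}

There are two kinds of redefinitions~\cite{KMMP}. The \emph{diagonal} ones rescale the $Z_I$ and $\Gamma^I$ and rotate $\Sigma$ by $\GL(r,\C)$. Among them, the gauge transformations and $\mathrm U(1)_L$ form an $(r+1)$-dimensional subgroup that acts trivially. In addition, each root $\mu$ gives $n-z_\mu$ generators: the vector field $X_\mu$ acting on the $Z$'s, and
\begin{equation}\label{eq:dGamma}
\delta\Gamma^{\rho_\mu}=Z^\mu Z_{\rho_\mu}Z_\rho^{-1}\Gamma^\rho\qquad\text{for each $\rho$ with }\la\mu,\rho\ra>0 .
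\end{equation}

Let us construct a slice for this action. At $W=\sM_0$, the generator $X_\mu$ shifts $j_{\mu I}$ by $1$ for every $I\ne\rho_\mu$, while~(\ref{eq:dGamma}) shifts only $j_{\mu\rho}$. In particular, the matrix
\begin{equation}\label{eq:T}
\big(\text{coefficient of $\sM_{\mu'}$ in $X_\mu W$}\big)_{\mu',\mu\in R}
\end{equation}
is the identity there. It is therefore invertible for generic $W$ with all $\alpha_\mu=0$. Such polynomials sweep out a dense set under the automorphisms generated by the $X_\mu$, so as in~\cite{AGM} we may assume $\alpha_\mu=0$. We also normalize $\alpha_0=1$. Now impose
\begin{equation}\label{eq:S1}
j_{\mu0}=0,\qquad j_{\mu\rho}=0\quad\text{for }\la\mu,\rho\ra>0 .
\end{equation}
The Jacobian of these conditions with respect to the root generators is square. It is unitriangular at $W=\sM_0$, and hence invertible for generic $W$ with $\alpha_\mu=0$.

The diagonal redefinitions preserve~(\ref{eq:S1}). We fix them by requiring
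\begin{equation}\label{eq:S2}
j_{0I}=1,\qquad\alpha_{m_1},\dots,\alpha_{m_d}\text{ constant},\qquad e_\rho(\sigma)=\sigma_\rho\quad\text{for }\rho\notin\{\rho_1,\dots,\rho_d\},
\end{equation}
where the $m_i$ are linearly independent vertices. Under $\delta Z_I=a_IZ_I$ and $\delta\Gamma^I=b_I\Gamma^I$ we have $\delta j_{mI}=(b_I-a_I+\sum_J\pi_{mJ}a_J)j_{mI}$. The first condition then determines the $b_I$, the second forces $\sum_\rho a_\rho\rho=0$, and the third determines the rotation of $\Sigma$. Only the trivially acting subgroup survives. Since~(\ref{eq:S2}) consists of $n+1+d+r^2$ conditions, which is the dimension of the diagonal group modulo that subgroup, the Jacobian is again invertible.

It follows that $\cX$ is the product of the slice~(\ref{eq:S1},\,\ref{eq:S2}) and a smooth orbit. No redefinitions remain to act on the $q_a$, so we set
\begin{equation}
\cM(M)=\text{slice}\times\C^r,\qquad N(M)=\dim T\cM(M).
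\end{equation}
The count in~\cite{KMMP} treats~(\ref{eq:susy}) as $r\ell(\Delta)$ independent equations. In our notation its result is
\begin{equation}\label{eq:Nexp}
\Nexp=(d+1)(|\sA|+|\sB|)-d(d+2)-K+\sum_\mu z_\mu ,
\end{equation}
where $K$ is the number of incident pairs in $\sA\times\sB$. In general one only has $\Nexp\le\dim\cM\le N$.

\subsection{Minimal and Maximal Models}

In a geometric phase the bundle is the cohomology of the monad
\begin{equation}\label{eq:monad}
\fg\otimes\cO_M\xrightarrow{~E~}\bigoplus_\rho\cO_M(D_\rho)\xrightarrow{~J~}\cL,\qquad\cL=\cO_M\Big(\sum_\rho D_\rho\Big).
\end{equation}
The maximal model of~\cite{KMMP} adds fields for the interior facet points $\rho$ of $\Delta^\circ$, and that paper asks whether the extra couplings change the bundle. They give no new bundles. For such a point, $Z_\rho$ has no zeros on $M$, and $E^\rho=e_\rho Z_\rho$ because $\rho$ is not a vertex. These $e_\rho$ are linearly independent near the (2,2) locus. Restricting $\Sigma$ to their common kernel and dropping the corresponding $\cO_M(D_\rho)$ gives a subcomplex with acyclic quotient. After setting these $Z_\rho$ to $1$, the subcomplex is the monad of a minimal model. We therefore work only with minimal models.

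\section{Combinatorics of the Moduli Space}\label{s:comb}

\subsection{The Core}

Let $\cX_0\subset\cX$ be defined by $\ep_\mu=0$ and $j_{\mu I}=0$ for all roots. It is invariant under diagonal redefinitions and satisfies~(\ref{eq:S1}). The core $\cC$ is the corresponding closed subspace of $\cM(M)$. It equals $\cM(M)$ when $R$ is empty.

On the core the equations $C_\mu=0$ are trivial, and $C_0=0$ gives $e_0=-\sum_\rho e_\rho$. Following~\cite{MP}, write $j_{m\rho}=\alpha_m(1+b_{m\rho})$ for $m\in\sA$. The remaining equations become $\sum_\rho b_{m\rho}e_\rho=0$. By~(\ref{eq:S2}), the unknown forms $e_{\rho_1},\dots,e_{\rho_d}$ are equivalent to vectors $v_\rho\in\C^d$ with $v_{\rho_i}=\rho_i$ and $\sum_\rho e_\rho v_\rho=0$. The general solution is then
\begin{equation}\label{eq:juv}
j_{m\rho}=\alpha_m\big(1+\la u_m,v_\rho\ra\big),
\end{equation}
with $u_m$ uniquely determined. The requirement that $j_{m\rho}$ vanish on incident pairs is exactly~(\ref{eq:inc}). Including the $|\sA|-d$ unfixed $\alpha_m$ and the $q_a$, and using~(\ref{eq:Rhat}), we obtain
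\begin{equation}\label{eq:core}
\cC\simeq\C^{|\sA|-d}\times\C^{|\sB|-d}\times\cRh\simeq\cR\times\C^h .
\end{equation}
Passing to the mirror exchanges $\sA$ and $\sB$, so $\cC(M)\simeq\cC(M^\circ)$ for every reflexive pair. The isomorphism exchanges the first two factors and sends $u\leftrightarrow v$. This is the map of~\cite{MP} with the interior facet points deleted on both sides. Since the core lies in a slice, no field redefinition identifies nearby points of it.

\subsection{The Number of Deformations}

We now restore the roots. For $\sigma\in\fg$ put
\begin{equation}
\xi_\sigma=\sum_I\delta e_I(\sigma)Z_I\p_I+\sum_\mu\ep_\mu(\sigma)X_\mu .
\end{equation}
The linearization of~(\ref{eq:susy}) reads
\begin{equation}\label{eq:lin}
\sum_I\sigma_I\,\delta j_{mI}+\big(\text{coefficient of $\sM_m$ in }\xi_\sigma W\big)=0 .
\end{equation}
Let $m$ be interior to $\theta$, taking $\theta=\Delta$ and $\theta^\circ=\emptyset$ for $m=0$. The $\delta j_{mI}$ are free for $I\notin\theta^\circ$ and vanish otherwise. The first term in~(\ref{eq:lin}) is thus an arbitrary linear form in $\sigma$ that vanishes on $\fg(\theta^\circ)$. It vanishes identically when $\delta j_{mI}$ is an affine function of $I$ that is zero on $\theta^\circ$, and there are $\dim\theta+1$ such functions.

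Consequently~(\ref{eq:lin}) can be solved for $\delta j$ if and only if the second term vanishes on $\fg(\theta^\circ)$. By (a) it suffices to consider cyclic faces, and by (b) only the roots in $R_\theta$ then contribute. With $W_\theta=\sum_{m\in\theta}\alpha_m\sM_m$, the condition is
\begin{equation}\label{eq:face}
\Big[\sum_I\delta e_I(\sigma)Z_I\p_I+\sum_{\mu\in R_\theta}\ep_\mu(\sigma)X_\mu\Big]W_\theta=0
\qquad\text{for $\theta^\circ$ cyclic and }\sigma\in\fg(\theta^\circ).
\end{equation}

Let $\cK\subset(\fg^\vee)^R$ be the space of those $\ep$ for which~(\ref{eq:face}) has a solution $\delta e$. This is the image of $T\cX$ under projection to $\ep$. In the kernel of the projection, the equation for each root $m=\mu$ decouples from the rest and has $d$ solutions $\delta j_{\mu I}$. The other equations define $T\cX_0$. Hence $\dim T\cX=\dim T\cX_0+d|R|+\dim\cK$. Subtracting the $n-z_\mu$ redefinitions for each root gives
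\begin{equation}\label{eq:NK}
N(M)=h+\tau+\dim\cK-\sum_\mu(r-z_\mu).
\end{equation}

One family of solutions of~(\ref{eq:face}) is evident. Take $\delta e=0$, and let each $\ep_\mu$ vanish on the $\fg(\theta^\circ)$ with $\theta^\circ\subset\mu^\perp$. These solutions form a subspace $\cK_0\subset\cK$ of dimension $\sum_\mu(r-s_\mu)$. Setting
\begin{equation}
\eta=\dim\cK/\cK_0,\qquad 0\le\eta\le\sum_\mu s_\mu ,
\end{equation}
turns~(\ref{eq:NK}) into~(\ref{eq:main}).

The polynomials $Z_I\p_IW_\theta$ span a space of dimension $\dim\theta+1$. We call $\Delta$ \emph{tame} if, for every cyclic $\theta^\circ$ and generic $W$, the $X_\mu W_\theta$ with $\mu\in R_\theta$ are linearly independent modulo this space. In that case~(\ref{eq:face}) forces $\ep\in\cK_0$, so $\eta=0$. Tameness is automatic if $\Delta$ has no roots or $\Delta^\circ$ has no cyclic faces. The appendix shows that it also holds if every relevant face $\theta$ has an interior lattice point and is not a segment of length two.

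Since $h$ and $\tau$ are mirror symmetric, a pair of tame polytopes satisfies
\begin{equation}\label{eq:crit}
N(M)-N(M^\circ)=\sum_{\text{roots of }\Delta}c_\mu-\sum_{\text{roots of }\Delta^\circ}c_\mu .
\end{equation}
This is the criterion stated in the introduction.

\subsection{Beyond First Order}

For tame $\Delta$ the full constraint can be solved in the same way. Take a point of $\cX$ with values in $\Lambda$, and a cyclic face $\theta^\circ$. By (b), the equations $C_m=0$ for $m\in\theta$ say that
\begin{equation}\label{eq:cx}
\fg\otimes\Lambda\xrightarrow{~(e_I,\,\ep_\mu)~}\bigoplus_{I\notin\theta^\circ}\Lambda\oplus\bigoplus_{\mu\in R_\theta}\Lambda\xrightarrow{~j~}\bigoplus_{m\in\theta}\Lambda
\end{equation}
is a complex. At the (2,2) point the columns of the second map are the polynomials $Z_I\p_IW_\theta$ and $X_\mu W_\theta$. By tameness its kernel consists of the vectors $(a_I,0)$ for which $\sum_Ia_I(1,I)$ lies in the span of $\{1\}\times\theta^\circ$. This is precisely the image of the first map.

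A complex of finite free modules that is exact in the middle modulo the maximal ideal has maps of constant rank. The kernel of the first map in~(\ref{eq:cx}) is therefore a free summand $\fg_\Lambda(\theta^\circ)$ of rank $\dim\fg(\theta^\circ)$. So, for every cyclic face,
\begin{enumerate}
\item[(i)] the matrix $(e_I)_{I\notin\theta^\circ}$ keeps its (2,2) rank, with kernel $\fg_\Lambda(\theta^\circ)$;
\item[(ii)] $\ep_\mu$ vanishes on $\fg_\Lambda(\theta^\circ)$ for all $\mu\in R_\theta$.
\end{enumerate}

Conversely, suppose that $(e,\ep)$ satisfies (i) and (ii). For each $m$, use (a) to replace its dual face by a cyclic subface $\theta^\circ$, or by the empty set if there are no relations. By (b), $C_m$ annihilates $\fg_\Lambda(\theta^\circ)$ for any $j$. The linear map $j\mapsto(C_m)$ thus takes values in the direct sum of these annihilators. It is onto at the (2,2) point, as we saw below~(\ref{eq:lin}), and hence onto over $\Lambda$. Its kernel is therefore free. This proves that \emph{$\cX$ is a vector bundle over the space of $(e,\ep)$ satisfying (i) and (ii).}

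Suppose further that, for each root $\mu$, the relation spaces of the maximal cyclic faces in $\mu^\perp$ are linearly independent. Then (ii) defines a vector bundle over the space $\cY$ of those $e$ that satisfy (i). Both $\cX$ and $\cX_0$ are smooth over $\cY$, so $\cX$ is the product of $\cX_0$ and a smooth germ. Including the $q_a$, it is therefore of the form $\cC\times\C^a$, with the core embedded as $\cC\times\{0\}$. The slice equations vanish on the core and have independent differentials, so the implicit function theorem solves them for some of the coordinates on $\C^a$. Comparing tangent spaces, we find
\begin{equation}\label{eq:full}
\cM(M)\simeq\cR\times\C^{\,h+\sum_\mu c_\mu}.
\end{equation}
When both polytopes satisfy these hypotheses, the two moduli spaces are isomorphic exactly when~(\ref{eq:crit}) vanishes.

\subsection{Comparison with the Expected Dimension}

For a face $\theta$, let $g(\theta)$ be its number of vertices minus $(\dim\theta+1)$. This vanishes only for simplices. Let $K'$ be the number of incident pairs in $\sA\times\sB$ in which neither point is a vertex. A non-vertex $m$ interior to $\theta$ is incident to $d-\dim\theta+g(\theta^\circ)$ vertices, and similarly for $\rho$. Splitting $K$ accordingly and subtracting~(\ref{eq:Nexp}) from~(\ref{eq:main}) gives
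\begin{equation}\label{eq:excess}
N-\Nexp=\varsigma+K'+\sum_\theta\ell^\ast(\theta)g(\theta^\circ)+\sum_{\theta^\circ}\ell^\ast(\theta^\circ)g(\theta)-\sum_\mu s_\mu+\eta ,
\end{equation}
where the face sums run over dimensions $1,\dots,d-2$.

For a reflexively plain pair the last two terms are absent. Then $N=\Nexp$ if and only if there are no stresses, no two non-vertices are incident, and every face dual to a non-vertex point is a simplex. In $d=4$, non-toric and non-polynomial moduli are counted by pairs of points interior to a two-face and its dual edge~\cite{Bat}. Each such pair contributes to $K'$ and makes $\Nexp$ too small.

\subsection{Examples}

Table~\ref{t:ex} collects some three-folds. All satisfy the hypotheses of~(\ref{eq:full}). In every row but the last, one of the two polytopes is simplicial, so $\cM$ is smooth of dimension $N$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c||c|c|}
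\hline
Model&$|\sA|$&$|\sB|$&$k$&$\tau$&$\sum c_\mu$&$N$&$\Nexp$\\ \hline\hline
quintic&105&5&160&4&60&326&326\\ \hline
bi-cubic&87&6&120&8&48&261&261\\ \hline
octic in $\P^4_{1,1,2,2,2}$&87&6&131&4&50&270&264\\ \hline
mirror octic&6&87&131&4&0&220&208\\ \hline
product of triangles&15&18&24&8&0&57&45\\ \hline
quintic$/\Z_5$&29&9&40&4&18&92&44\\ \hline
mirror of quintic$/\Z_5$&9&29&40&4&18&92&56\\ \hline
24-cell&24&24&0&36&0&76&72\\ \hline
\end{tabular}
\caption{The exact number $N$ and the value $\Nexp$ given by the formula of~\cite{KMMP}.}
\label{t:ex}
\end{table}

The quintic has $20$ roots with $c_\mu=3$, and the bi-cubic has $12$ with $c_\mu=4$. Neither model has cyclic faces, and the old count is reproduced.

For the octic, $\Delta$ has $34$ points interior to edges and $48$ interior to two-faces. The only cyclic face of $\Delta^\circ$ is the edge with relation $\rho_1+\rho_2=2\rho_6$. Its dual is the triangle of quartics in $Z_3,Z_4,Z_5$, so $\Delta$ is tame. The roots and their contributions are
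\begin{equation}
\begin{array}{l|c|c|c}
\text{vector field}&\text{number}&z_\mu&s_\mu\\ \hline
Z_j\p_i,\quad i\ne j\text{ in }\{3,4,5\}&6&4&1\\
Z_1\p_2,\quad Z_2\p_1&2&4&0\\
Z_6Z_1^2\p_i,\quad Z_6Z_2^2\p_i&6&3&0\\
Z_6Z_1Z_2\p_i&3&2&0
\end{array}
\end{equation}
The excess of six can also be seen directly. Evaluate~(\ref{eq:lin}) on the edge relation and set $Z_6=0$. This gives $15$ equations, one for each ternary quartic monomial. The $\delta j$ drop out, and the variations of $E$ produce only the nine quartics $Z_j\p_iP$. There are thus $185$ bundle parameters, rather than the $179$ implied by~\cite{KMMP} and quoted in~\cite{AP}. For comparison, $h^1(\End T)$ is $188$ for a generic octic and $200$ at the Fermat point~\cite{AMP}.

For a reflexively plain example, let $\Delta$ be the product of two copies of the triangle with vertices $(1,0),(0,1),(-1,-1)$. It has nine vertices and six points interior to two-faces. Its dual is simplicial, with six vertices and twelve edge points. Here $K'=12$, and both members of the mirror pair have $57$ moduli rather than $45$.

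Next, divide the quintic by the $\Z_5$ with weights $(1,4,0,0,0)$. The resolution has Hodge numbers $(5,49)$. The points of $\Delta$ are the $36$ quintic monomials with exponents $a_1\equiv a_2\bmod5$. Twelve are interior to edges, twelve are interior to two-faces, and six are roots. The boundary of $\Delta^\circ$ contains five vertices, four points on the edge $[\rho_1,\rho_2]$, and two roots.

Each root of $\Delta$ is orthogonal to this edge and to one further vertex, so $z_\mu=7$ and $s_\mu=4$. Each root of $\Delta^\circ$ is orthogonal to the $27$ points of $\sA$ with $a_1=a_2$. The largest face among them is the triangle $a_1=a_2=0$, with $21$ points, so $s_\mu=18$. The appendix shows that both polytopes are tame. Since $6\cdot3=2\cdot9$, the two moduli spaces are isomorphic, although neither polytope is plain and the values of $\Nexp$ differ.

\subsection{The 24-Cell}

Let $\Delta$ have vertices $\pm f_i\pm f_j$, where $f_1,\dots,f_4$ is an orthonormal basis, and work in the lattice they generate. Then $\Delta^\circ$ has vertices $\pm f_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Neither polytope has other boundary lattice points, and $M$ has Hodge numbers $(20,20)$~\cite{Bra}. Rastanawi, Sinn and Ziegler showed that the real realization space is not a smooth submanifold at the regular 24-cell~\cite{RSZ}. We give a short derivation of the tangent space and of an obstruction. By central symmetry we may take incidence to mean $m\cdot\rho=1$.

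Divide the vertices of $\Delta$ into three classes $a=1,2,3$ according to the partitions $12|34$, $13|24$ and $14|23$. Divide those of $\Delta^\circ$ into three classes $b=1,2,3$: the $\pm f_i$, and the half-integer vectors with an even or odd number of minus signs. Every facet is an octahedron with one pair of opposite vertices from each class. A linear relation on its vertices is constant on opposite pairs, and its three values sum to zero. Therefore $\omega_{m\rho}=w_{ab}$ is a stress for any $3\times3$ matrix $w$ with vanishing row and column sums.

There are no other stresses. The plane spanned by an incident pair contains a cycle of eight incidences, and any stress is constant along it. A class $a$ consists of an orthogonal basis and its negatives, and the planes that involve it are the six coordinate planes of this basis. The three planes through each basis vector have distinct labels $b$, and their stresses sum to zero. These two facts force complementary planes to have the same label and the same stress. Hence $\varsigma=4$. There are $144$ incidences, so $\tau=192-16-144+4=36$.

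Now let $\Omega$ generate rotations of the plane spanned by $f_1,f_2$. Set $\delta u_m=\Omega m$ and $\delta v_\rho=\Omega\rho$ for the eight vertices in this plane, and keep the others fixed. This solves the linearized equations. If both points of an incident pair lie in the plane, this follows from antisymmetry of $\Omega$. If only one does, the projection of the other to the plane is parallel to it. An extension to second order would require
\begin{equation}
u^{(2)}_m\cdot\rho+m\cdot v^{(2)}_\rho=-\delta u_m\cdot\delta v_\rho .
\end{equation}
Contracting with a stress gives $0=-8w_{11}$, which fails for a suitable $w$.

Thus $\cM\simeq\cR\times\C^{40}$ has $76$ first order deformations, while its dimension lies between $72$ and $75$. Even in a reflexively plain model, a solution of the linearized supersymmetry constraint need not extend to a supersymmetric Lagrangian.

\section{The Core and the Tangent Bundle}\label{s:bundle}

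Parameters that survive the field redefinitions could still describe isomorphic bundles. We now show that, to first order, this does not happen in the core. Take $d=4$, and let $V$ be given by any projective triangulation with rays $\sB$. A generic $M\subset V$ is smooth, lies in the smooth locus of $V$, is transverse to the torus orbits, and meets every $D_\rho$~\cite{Bat}.

\subsection{Cohomology}

Let $L=\cO(-K_V)$ and $\cE=T_V|_M$. We use two standard results for complete toric varieties. Nef line bundles have no higher cohomology, and Serre duality holds for $\mathbb Q$-Cartier divisors~\cite[Theorems 9.2.3 and 9.2.10]{CLS}.

Applying the first to $V$ and $D_\rho$ gives $H^i(V,L^p(-D_\rho))=0$ for $i\ge2$ and $p\ge0$. By duality, for $p\ge1$,
\begin{equation}
H^i(V,L^{-p}(D_\rho))=0\quad(i\le2),\qquad H^i(V,L^{-p})=0\quad(i\le3).
\end{equation}
The restriction sequences for $M$ then show that $H^1(\cL^{-1}(D_\rho))$, $H^2(\cL^{-1})$ and $H^1(\cO_M)$ vanish. They also show that sections of $\cO_M(D_\rho)$ lift uniquely to $V$, and that sections of $\cL$ lift uniquely up to multiples of $P$. From the Euler sequence we obtain
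\begin{equation}\label{eq:van}
H^1(M,\cE\otimes\cL^{-1})=0,\qquad H^0(M,\cE)=\C^4\oplus\bigoplus_\mu\C X_\mu ,
\end{equation}
where $\C^4$ is the Lie algebra of the torus.

\subsection{Effectiveness}

Consider a tangent vector $(\delta u,\delta v)$ to $\cRh$ at fixed $P$, with parameter $t$ and $t^2=0$. In~(\ref{eq:monad}) let $\cE_t=\operatorname{coker}E$ and $\cF_t=\ker(J_t:\cE_t\to\cL[t])$. Identify the section $Z_\rho$ of $\cO_M(D_\rho)$ with $v_\rho$. Then $\cE_t$ becomes a sheaf of $\C^4[t]$-valued rational functions. It is generated by the regular ones together with the $y_\rho^{-1}v_\rho$, where $y_\rho$ is a local equation for $D_\rho$. By~(\ref{eq:juv}), on $M$ we have, with $Z_0=1$,
\begin{equation}
J_t(\nu)=\sum_{m\in\sA}\alpha_m\la u_m,\nu\ra\,\sM_m\qquad\text{for }\nu\in\C^4 .
\end{equation}
Transversality to the orbits says that $J_0:\C^4\otimes\cO_M\to\cL$ is onto. Let $\cT\subset T_M$ be its kernel.

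Suppose the deformation is trivial, so that there is an isomorphism $\psi:T_M[t]\to\cF_t$ reducing to the identity. A local section $s$ of $\cT$ is also a section of $\cE_t$. Therefore $\psi(s)=s+t\phi(s)$ for some $\phi:\cT\to\cE$. By~(\ref{eq:van}), $\phi$ extends to $\C^4\otimes\cO_M$ and has the form
\begin{equation}
\phi(\nu)=G\nu+\sum_\mu\beta_\mu(\nu)X_\mu ,
\end{equation}
with a constant matrix $G$ and linear forms $\beta_\mu$.

Since $J_t\psi=0$, the map $\delta J+J_0\phi$ vanishes on $\cT$ and is a constant multiple of $J_0$. Rescaling $\psi$ sets the constant to zero. For each $\nu$ we then have
\begin{equation}
\sum_{m\in\sA}\alpha_m\la\delta u_m+G^{\mathrm T}m,\nu\ra\,\sM_m+\sum_\mu\beta_\mu(\nu)\,X_\mu P\;\in\;\C P .
\end{equation}
Root monomials occur only in the second sum, and~(\ref{eq:T}) is invertible, so $\beta_\mu=0$. The coefficient of $\sM_0$ shows that the multiple of $P$ is zero. Hence $\delta u_m=-G^{\mathrm T}m$.

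After acting with $1-tG\in\GL(4)$, we may assume that $\delta u=0$ and that $\psi$ is the identity on rational functions. At a general point of $D_\rho\cap M$, the bundle $T_M$ has a section with polar part $y_\rho^{-1}\rho$. This section must lie in $\cE_t$, where all polar parts are proportional to $\rho+t\,\delta v_\rho$. Thus $\delta v_\rho$ is a multiple of $\rho$. Linearizing~(\ref{eq:inc}) for any $m$ incident to $\rho$ now gives $\delta v_\rho=0$.

The tangent vector was therefore zero. The same argument applies to the mirror, so for every four-dimensional reflexive polytope and every such choice of triangulations,
\begin{equation}\label{eq:inj}
H^1(M,\End T_M)\hookleftarrow T\cRh\hookrightarrow H^1(M^\circ,\End T_{M^\circ}),\qquad\dim T\cRh=\tau+k .
\end{equation}
In a reflexively plain model this covers all of the bundle parameters. In particular, the additional deformations found in~(\ref{eq:excess}) are then non-trivial deformations of $T_M$.

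\section{Discussion}\label{s:disc}

The core gives every Batyrev pair a mirror symmetric (0,2) parameter space of known local structure, and for tame pairs the entire asymmetry of the minimal models is the difference~(\ref{eq:crit}). Three questions remain open.

First, we have not found the mirrors of the root deformations. The asymmetry is real: the bi-cubic has $261$ moduli, while its minimal mirror has only the $213$ of the core. Even for the $\Z_5$ quotient, where the totals agree, our isomorphism is canonical only on the core.

Second, for polytopes that are not tame we have only the linear system~(\ref{eq:face}) and the bounds on $\eta$. Tameness can fail, for example, when $\theta$ is a segment of length two parallel to a pair of roots, because a binary quadratic form has a continuous stabilizer. We do not know a closed formula for $\eta$ in such cases.

Finally, the obstruction for the 24-cell concerns solutions of the supersymmetry constraint. We have not shown that it survives in $H^2(\End T_M)$. An obstructed tangent bundle on a compact Calabi-Yau three-fold, a free quotient of a product of elliptic curves, was recently found in~\cite{Wan}. It would be interesting to know whether the 24-cell gives another.

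\appendix

\section{A Test for Tameness}

Let $\theta^\circ$ be cyclic with $R_\theta$ non-empty, so that $\dim\theta\ge1$. We must show that the $Z_I\p_IW_\theta$ and $X_\mu W_\theta$ span a space of dimension $\dim\theta+1+|R_\theta|$. This is the largest possible value, so it is enough to attain it for one $W_\theta$.

Suppose that $\dim\theta\ge2$ and that $\theta$ has an interior lattice point $m_0$. For $\mu\in R_\theta$ we have $X_\mu\sM_{m_0}=\pi_{m_0\rho_\mu}\sM_{m_0+\mu}\ne0$. The only vertex outside $\theta^\circ$ that can be incident to $m_0+\mu$ is $\rho_\mu$. So $m_0+\mu$ is interior to $\theta$ or to a facet of $\theta$, and it is not a vertex. Take
\begin{equation}
W_\theta=\sM_{m_0}+\lambda\sum_{\text{vertices }m\text{ of }\theta}\sM_m
\end{equation}
with $\lambda$ small and non-zero. The $Z_I\p_IW_\theta$ span $\dim\theta+1$ dimensions and contain none of the $\sM_{m_0+\mu}$. The coefficients of these monomials in the $X_\mu W_\theta$ form an invertible matrix. The required dimension is therefore attained.

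Suppose next that $\theta$ is a segment of length $p\ge3$. Then $R_\theta$ consists of one or both primitive vectors along $\theta$. The operators act as generators of $\mathfrak{gl}_2$ on binary forms of degree $p$. A generic such form has finite stabilizer, so the condition holds again.

Lastly, suppose that $\theta'\subset\theta$ are both dual to cyclic faces and that $R_{\theta'}=R_\theta$. If the condition holds for $\theta'$, it holds for $\theta$, since any dependence restricts to the monomials of $\theta'$.

These tests cover the examples. For the octic and the $\Z_5$ quotient, the only relevant face $\theta$ is a triangle with interior points. For the mirror of the quotient, the relevant faces are the segment $[\rho_1,\rho_2]$, of length five, and the three triangles containing it, all with the same two roots.

\end{document}
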